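\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\avg}[1]{\langle #1 \rangle}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Diffusive-dispersive limit]{Strong convergence to nonclassical shocks in the modified KdV--Burgers equation with dominant dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
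A conservation law with non-convex flux has many weak solutions, and the one selected by a small viscosity $\eps$ and a small dispersion $\delta$ depends on the relative size of these parameters. The classical compactness theory requires $\delta=O(\eps^2)$. This article determines the limit of the defocusing modified Korteweg--de Vries--Burgers equation in the whole range $\eps^2\ll\delta\ll\eps$. For every square-integrable initial datum, we show that the solutions converge strongly to an explicit weak solution of the cubic conservation law, which in general is not the entropy solution. Its modulus solves a convex conservation law, and its sign is transported by undercompressive shocks which dissipate no energy. For data with bounded Hamiltonian, the condition $\delta\ll\eps$ is also necessary for strong compactness once the limit dissipates energy. The proof rests on a one-parameter family of nonlocal entropies, which are conserved by the modified KdV flow and dissipated by viscosity.
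\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the limit of vanishing viscosity and dispersion for the scalar conservation law with cubic flux. The regularized equation, known as the modified Korteweg--de Vries--Burgers equation, is the normal form for weakly nonlinear waves near a state where genuine nonlinearity is lost \cite{EHS}. It is also the basic model in the theory of {\it nonclassical shocks}, i.e.\ discontinuities which violate Oleinik's entropy condition and are nevertheless produced by a physical regularization \cite{LeFlochBook}.

The outcome of the limit depends on the balance between the viscosity $\eps$ and the dispersion coefficient $\delta$. The rigorous theory began with Schonbek \cite{Schonbek}, who obtained strongly convergent subsequences by compensated compactness. When $\delta=o(\eps^2)$, diffusion dominates and the limit is the entropy solution, see \cite{KL,LN}. When $\delta$ is a positive multiple of $\eps^2$, Jacobs, McKinney and Shearer \cite{JMS} found travelling waves which converge to undercompressive shocks. Hayes and LeFloch \cite{HL} proved that, in this regime, a subsequence of solutions of the Cauchy problem converges to a weak solution satisfying the quadratic entropy inequality. That inequality does not determine the limit.

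Much less is known when $\delta\gg\eps^2$. The number of oscillations inside each shock layer then tends to infinity, and the bound on the entropy production which underlies the results above is lost. The usual expectation is that only weak convergence survives, as in the zero-dispersion theory of Lax and Levermore \cite{LL}; see for instance \cite[Section 3.2]{LeFlochSurvey}. On the other hand, Perthame and Ryzhik \cite{PR} showed that, for a convex flux, travelling waves can converge strongly to shocks far beyond $\delta\sim\eps^2$. For the cubic flux this leaves two questions. Up to which size of $\delta$ do solutions of the Cauchy problem converge strongly? And which of the many weak solutions is their limit?

We answer both questions. Strong convergence holds for all $L^2$ data as long as $\eps^2\ll\delta\ll\eps$, and the upper restriction cannot be relaxed. The limit does not depend on how $\delta$ is chosen in this range, and it is given by an explicit formula. It is the solution obtained by regarding the cubic conservation law as the one-component case of the Keyfitz--Kranzer system \cite{KK,Freistuhler,ABD}.

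There are two obstacles. The first is that the solution might develop a dense train of kinks, oscillating between two opposite values at almost no cost in dissipation. The second is that, conversely, viscosity might cancel positive against negative parts of the solution, as it does in the classical limit. Each is removed by an exact identity. We show that a generating function of the conserved densities of the modified KdV equation satisfies a local entropy inequality in the presence of viscosity. In the limit, this yields the entropy inequalities for $\sqrt{u^2+k^2}$, $k>0$, so that the integral of the modulus cannot increase. We also show that a suitable exponential of the primitive of the solution is an exactly conserved density. This implies that the integral of the modulus of the weak limit cannot decrease. Together, the two facts force strong convergence.

Some recent work is related to ours. Chen, Eun, Kang and Shen \cite{CEKS} prove stability of oscillatory KdV--Burgers shocks under large perturbations, and deduce a zero viscosity-dispersion limit towards a single shock. Eun, Han and Kim \cite{EHK} study the large-time behaviour of composite waves for the cubic flux. Both works concern a fixed ratio $\delta/\eps^2$. For weak viscosity, individual bores and kinks have been described by modulation and perturbation theory, see \cite{EHS,OPHF} and the references there. We know of no earlier convergence theorem for the Cauchy problem with non-convex flux in the range $\delta\gg\eps^2$.

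\emph{Overview:} Section \ref{sec:setting} defines the limit and states the main results, Theorems \ref{thm:main} and \ref{thm:sharp}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}; the two identities mentioned above appear in subsections \ref{sec:entropy} and \ref{sec:cancel}. Section \ref{sec:sharp} contains the proof of Theorem \ref{thm:sharp}. Appendix \ref{app} collects the properties of the change of variables which defines the nonlocal entropies, and gives the computation behind the first identity.

\section{Problem setting}\label{sec:setting}

We consider the Cauchy problem
\begin{equation}\label{eq:mkdvb}
\left\{
\begin{array}{ll}
\partial_t u^\eps+\partial_x (u^\eps)^3=\eps\,\partial_x^2u^\eps+\delta\,\partial_x^3u^\eps,\quad&\text{in }(0,\infty)\times\R,\\
u^\eps=u_0^\eps,&\text{at }\{0\}\times\R,
\end{array}
\right.
\end{equation}
along a sequence $\eps\to0$, with $\delta=\delta(\eps)\to0$ and $\eps,\delta\in(0,1]$. Throughout, the data are real-valued and satisfy
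\begin{equation}\label{eq:data}
u_0^\eps\in H^\infty(\R),\qquad u_0^\eps\to u_0\quad\text{in }L^2(\R).
\end{equation}
Problem \eqref{eq:mkdvb} has a unique solution in $C^\infty([0,\infty);H^\infty(\R))$. Indeed, local existence follows from parabolic smoothing, and the $H^1$-norm is controlled by \eqref{eq:energy} and \eqref{eq:ham} below. The formal limit of \eqref{eq:mkdvb} is
\begin{equation}\label{eq:cl}
\partial_tu+\partial_xu^3=0,\qquad u(0,\cdot)=u_0 .
\end{equation}

We next describe the weak solution of \eqref{eq:cl} which will be selected. Set
\[
U_0(x)=\int_0^xu_0\,dy,\qquad R_0(x)=\int_0^x|u_0|\,dy,\qquad I=(\inf R_0,\sup R_0).
\]
Since $|U_0(x)-U_0(y)|\le|R_0(x)-R_0(y)|$, we can write $U_0=F_0\circ R_0$ with $F_0$ Lipschitz. The derivative $\sigma=F_0'$ takes the values $\pm1$ almost everywhere on $I$. It is the sign of $u_0$, expressed as a function of the mass coordinate $R_0$.

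\begin{definition}\label{def:kk}
Let $u_0\in L^2(\R)$. For $t>0$, let
\begin{equation}\label{eq:hopflax}
R(t,x)=\min_{y\in\R}\Big\{R_0(y)+2t\Big(\frac{|x-y|}{3t}\Big)^{3/2}\Big\},\qquad \rho=\partial_xR,
\end{equation}
and let $R(0,\cdot)=R_0$. The \textbf{Keyfitz--Kranzer solution} of \eqref{eq:cl} is
\begin{equation}\label{eq:kk}
u(t,x)=\rho(t,x)\,\sigma(R(t,x)),
\end{equation}
with $u=0$ where $\rho=0$.
\end{definition}

\begin{remark}
For $t>0$ the function $R(t,\cdot)$ is nondecreasing and locally Lipschitz. Hence $\rho(t,\cdot)$ vanishes almost everywhere on the preimage of any null set, and \eqref{eq:kk} is well defined. Formula \eqref{eq:hopflax} is the Hopf--Lax formula for $\partial_tR+|\partial_xR|^3=0$. Thus $|u|=\rho$ is the entropy solution of $\partial_t\rho+\partial_x\rho^3=0$ with datum $|u_0|$, and the sign of $u$ is carried with velocity $\rho^2$.
\end{remark}

Our first result identifies the limit.

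\begin{theorem}\label{thm:main}
Let $u_0\in L^2(\R)$, and let $u^\eps$ solve \eqref{eq:mkdvb} with data satisfying \eqref{eq:data}. Assume that
\[
\eps^2/\delta\to0\qquad\text{and}\qquad\delta/\eps\to0 .
\]
Then $u^\eps$ converges to the Keyfitz--Kranzer solution $u$, strongly in $L^p_\loc([0,\infty)\times\R)$ for every $1\le p<4$.
\end{theorem}

No uniform bound on the derivatives of the data is needed here. Our second result shows that the range of $\delta$ is sharp. It assumes that the Hamiltonian of the data is bounded:
\begin{equation}\label{eq:prepared}
\sup_\eps\int_\R\big(|u_0^\eps|^4+\delta|\partial_xu_0^\eps|^2\big)\,dx<\infty .
\end{equation}
Every $u_0\in L^2\cap L^4$ has such approximations, obtained by mollifying at scale $\sqrt\delta$.

\begin{theorem}\label{thm:sharp}
Let $u^\eps$ solve \eqref{eq:mkdvb} with data satisfying \eqref{eq:data} and \eqref{eq:prepared}, and assume that $\eps^2/\delta\to0$. Let $u$ be the Keyfitz--Kranzer solution, and let $T>0$ be such that $\|u(T)\|_{L^2}<\|u_0\|_{L^2}$. Then the following are equivalent:
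\begin{enumerate}
\item $\delta/\eps\to0$,
\item the sequence $u^\eps$ is precompact in $L^2((0,T)\times\R)$,
\item $u^\eps\to u$ in $C([0,T];L^2(\R))$.
\end{enumerate}
The implication $(1)\Rightarrow(3)$ holds for every $T>0$.
\end{theorem}

\begin{remark}
If $u_0\not\equiv0$ is integrable, then the condition on $T$ holds for all large $T$. Indeed, \eqref{eq:hopflax} gives $2t\rho^3\le\|u_0\|_{L^1}$, while $\|\rho(t)\|_{L^1}\le\|u_0\|_{L^1}$.
\end{remark}

If $u_0$ has one sign, then $u$ is the entropy solution of \eqref{eq:cl}. The next example shows that this is not so in general.

\begin{example}
Let $u_0=1$ on $(-1,0)$, $u_0=-1$ on $(0,1)$, and $u_0=0$ elsewhere. For $t<1/2$, the solution $u$ consists of a rarefaction from $0$ to $1$ centred at $x=-1$, a jump from $1$ to $-1$ along $x=t$, and a shock from $-1$ to $0$ along $x=1+t$. The middle jump is undercompressive, since the characteristic speed on both sides is $3$. The entropy solution would replace it by a shock from $1$ to $-1/2$ with a rarefaction attached. For $t\ge1/2$ the jump continues along $x=-1+3t(2t)^{-2/3}$, between the states $\pm(2t)^{-1/3}$, and $\|u(t)\|_{L^1}=2$ for all time. The relation $u_+=-u_-$ across this jump is the limit as $\kappa\to0$ of the kinetic relation $u_+=-u_-+\kappa$ found in \cite{JMS}, where $\kappa$ is defined in \eqref{eq:param} below.
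\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $T>0$. In this section we assume \eqref{eq:data}, that $\eps^2/\delta\to0$, and that at least one of the following holds:
\begin{itemize}
\item[(A)] $\delta/\eps\to0$;
\item[(B)] $u^\eps$ converges strongly in $L^2((0,T)\times\R)$.
\end{itemize}
We show that in either case the limit is the Keyfitz--Kranzer solution. Case (A) gives Theorem \ref{thm:main}, and case (B) is needed in Section \ref{sec:sharp}. Since the limit will be identified uniquely, we may pass to subsequences freely.

We use the notation
\begin{equation}\label{eq:param}
\ell=\sqrt{\delta/2},\qquad D=\ell\,\partial_x,\qquad \kappa=\frac{\eps}{3\ell},
\end{equation}
so that $\ell\to0$ and $\kappa\to0$. We write $\|\cdot\|$ for the norm of $L^2((0,T)\times\R)$, and
\[
\ul{f}_p=\sup_{x_0\in\R}\|f\|_{L^p((0,T)\times(x_0,x_0+1))}.
\]
The spaces $L^p_\loc$ refer to $[0,T]\times\R$. Constants $C$ do not depend on $\eps$.

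\subsection{{\it A priori} estimates}

\begin{lemma}\label{lem:apriori}
For all $t\ge0$ we have
\begin{equation}\label{eq:energy}
\|u^\eps(t)\|_{L^2}^2+2\eps\int_0^t\|u^\eps_x\|_{L^2}^2\,ds=\|u_0^\eps\|_{L^2}^2 .
\end{equation}
Moreover, $\ul{u^\eps}_4+\ul{Du^\eps}_2\le C$.
\end{lemma}

\begin{proof}
Write $u=u^\eps$. Multiplying \eqref{eq:mkdvb} by $2u$ gives
\begin{equation}\label{eq:localenergy}
(u^2)_t+\big(\tfrac32u^4+3\delta u_x^2\big)_x=\eps(u^2)_{xx}+\delta(u^2)_{xxx}-2\eps u_x^2 .
\end{equation}
Integration yields \eqref{eq:energy}. Next, as in Kato's local smoothing argument, we integrate \eqref{eq:localenergy} against $\tanh(x-x_0)$. All terms other than the flux are controlled by \eqref{eq:energy}, so
\[
\int_0^T\!\!\int_\R\frac{\frac32u^4+3\delta u_x^2}{\cosh^2(x-x_0)}\,dx\,dt\le C(1+T)\|u_0^\eps\|^2_{L^2}.\qedhere
\]
\end{proof}

Let $U^\eps$ be the potential defined by
\begin{equation}\label{eq:potential}
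U^\eps_x=u^\eps,\qquad U^\eps_t=-(u^\eps)^3+\eps u^\eps_x+\delta u^\eps_{xx},\qquad U^\eps(0,0)=0 .
\end{equation}

\begin{lemma}\label{lem:potential}
Along a subsequence, $U^\eps$ converges locally uniformly on $[0,T]\times\R$ to a function $U$ with $U(0,\cdot)=U_0$. The derivative $\bar u=U_x$ is weakly continuous from $[0,T]$ into $L^2(\R)$, and $u^\eps(t_\eps)\rightharpoonup\bar u(t)$ in $L^2(\R)$ whenever $t_\eps\to t$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $|U^\eps(t,x)-U^\eps(t,y)|\le C|x-y|^{1/2}$. Let $U^\eps_r$ be the mollification of $U^\eps$ in $x$ at scale $r\le1$. Then $|U^\eps-U_r^\eps|\le Cr^{1/2}$. By \eqref{eq:potential} and Lemma \ref{lem:apriori}, $\partial_tU^\eps_r(\cdot,x)$ is bounded in $L^{4/3}(0,T)$ by a constant $C_r$. Hence
\[
|U^\eps(t,x)-U^\eps(s,x)|\le Cr^{1/2}+C_r|t-s|^{1/4},
\]
and the functions $U^\eps$ have a common modulus of continuity. The Arzel\`a--Ascoli theorem gives the first assertion. The others follow from it and from \eqref{eq:energy}.
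\end{proof}

\subsection{A family of nonlocal entropies}\label{sec:entropy}

For $k>0$, consider the entropy pair of \eqref{eq:cl} given by
\[
\eta_k(u)=\sqrt{u^2+k^2},\qquad q_k(u)=(u^2-2k^2)\,\eta_k(u),\qquad q_k'(u)=3u^2\eta_k'(u).
\]
The dispersive term in \eqref{eq:mkdvb} produces $\eta_k(u^\eps)$ at a rate which we cannot control. We therefore correct this density, by a change of variables of the kind introduced by Miura, Gardner and Kruskal \cite{MGK}. Let $\theta$ and $\tilde\theta$ be the bounded solutions of
\begin{equation}\label{eq:riccati}
D\theta+k\sinh\theta=u^\eps,\qquad -D\tilde\theta+k\sinh\tilde\theta=u^\eps .
\end{equation}
They exist, are unique and are smooth, by Lemma \ref{lem:ode}. Set
\begin{gather*}
S=k\sinh\theta,\qquad P=k\cosh\theta=\eta_k(S),\qquad Q=\big((u^\eps)^2-2k^2\big)P-2S\,Du^\eps,\\
m=\tfrac12(\tilde\theta+\theta),\qquad n=\tfrac12(\tilde\theta-\theta),\qquad b=\tanh m,\qquad g=(D+P)^{-1}(Pu^\eps_x).
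\end{gather*}

\begin{proposition}\label{prop:identity}
For all $\eps,\delta,k>0$, the solution of \eqref{eq:mkdvb} satisfies
\begin{equation}\label{eq:identity}
P_t+Q_x=\eps\,G_x-\eps k\,\frac{\cosh n}{\cosh m}\,\big(m_x^2+n_x^2\big),\qquad G=bg+(Pb-S)\,n_x .
\end{equation}
\end{proposition}

The proof is a computation, which is carried out in Appendix \ref{app:identity}.

\begin{remark}
Equations \eqref{eq:riccati} are the Riccati equations of the Lax operator of the modified KdV equation. For $\eps=0$, the conservation of $\int(P-k)\,dx$ is classical. Up to normalization, this is the logarithm of the perturbation determinant, as used for instance in \cite{KVZ}. The point of \eqref{eq:identity} is the sign of the viscous contribution, which holds without any smallness assumption.
\end{remark}

\begin{lemma}\label{lem:errors}
Fix $k>0$. Then $\eps G\to0$ in $L^{4/3}_\loc$. In case (A),
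\[
P-\eta_k(u^\eps)\to0\quad\text{and}\quad Q-q_k(u^\eps)\to0\qquad\text{in }L^{6/5}_\loc .
\]
In case (B), $P\to\eta_k(\bar u)$ and $Q\to q_k(\bar u)$ in the sense of distributions.
\end{lemma}

\begin{proof}
We may assume $\ell\le k/2$. Lemmas \ref{lem:ode} and \ref{lem:apriori} give
\begin{equation}\label{eq:Sbounds}
\ul{S}_4+\ul{P}_4\le C,\qquad \|\theta_x\|,\ \|\tilde\theta_x\|\le k^{-1}\|u_x^\eps\|\le C\eps^{-1/2}.
\end{equation}
By \eqref{eq:kernel} and the inequalities of Minkowski and H\"older,
\[
\ul{g}_{4/3}\le k^{-1}\ul{P}_4\|u^\eps_x\|\le C\eps^{-1/2}.
\]
Since $|G|\le|g|+2P|n_x|$, we obtain $\eps\ul{G}_{4/3}\le C\eps^{1/2}$.

In case (A), $\|Du^\eps\|\le C(\delta/\eps)^{1/2}\to0$. In the same way, $u^\eps-S=D\theta\to0$ in $L^2$. By \eqref{eq:Sbounds}, this convergence also holds in $L^3_\loc$. The claim now follows from H\"older's inequality and the pointwise bounds
\[
|P-\eta_k(u^\eps)|\le|u^\eps-S|,\qquad |Q-q_k(u^\eps)|\le\big((u^\eps)^2+2k^2\big)|u^\eps-S|+2|S||Du^\eps| .
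\]

In case (B), let $v\in C_c^\infty((0,T)\times\R)$, and let $\theta[v]$ solve the first equation in \eqref{eq:riccati} with right-hand side $v$. By Lemma \ref{lem:ode},
\[
\|\theta-\theta[v]\|\le k^{-1}\|u^\eps-v\|,\qquad \|\theta[v]-\arsinh(v/k)\|\le k^{-1}\|D\theta[v]\|\le \ell k^{-2}\|v_x\| .
\]
Letting $\eps\to0$ and then $v\to\bar u$, we find $\theta\to\arsinh(\bar u/k)$ in $L^2$. Thus $S\to\bar u$ locally in measure. By the $L^4$-bounds, both $S$ and $u^\eps$ converge to $\bar u$ in $L^3_\loc$. Finally, $Du^\eps$ is bounded in $L^2_\loc$ and tends to zero in distributions, so $S\,Du^\eps\to0$ in distributions.
\end{proof}

\subsection{Strong convergence of the modulus}

\begin{proposition}\label{prop:modulus}
Along a subsequence, $|u^\eps|\to\bar\rho$ in $L^p_\loc$ for all $p<4$. The limit satisfies $|\bar u|\le\bar\rho$, $\ul{\bar\rho}_4\le C$, and $\|\bar\rho(t)\|_{L^2}\le\|u_0\|_{L^2}$ for almost every $t$. In the sense of distributions on $(0,T)\times\R$,
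\begin{equation}\label{eq:limitineq}
U_t=-\bar\rho^{\,2}\bar u,\qquad \eta_k(\bar\rho)_t+q_k(\bar\rho)_x\le0\quad(k>0),\qquad \bar\rho_t+(\bar\rho^{\,3})_x\le0 .
\end{equation}
Moreover, $\bar\rho(t)\to|u_0|$ in $L^2(\R)$ as $t\to0$ outside a null set.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We prove the convergence of $|u^\eps|$. Only case (A) needs an argument, for which we use compensated compactness \cite{Murat,Tartar}.

The last term in \eqref{eq:identity} has a sign, and $P$, $Q$, $\eps G$ are bounded in $L^1_\loc$. Testing \eqref{eq:identity} with a cut-off function shows that this term is bounded in $L^1$ on compact subsets of $(0,T)\times\R$. It is therefore precompact in $W^{-1,6/5}_\loc((0,T)\times\R)$. By Lemma \ref{lem:errors}, so is $\eta_k(u^\eps)_t+q_k(u^\eps)_x$.

For $j=1,2$, put $e_j=\eta_j-\eta_{j+1}$ and $f_j=q_j-q_{j+1}$. These functions are even, $e_j$ is bounded, and $|f_j(u)|\le C(1+|u|)$. Hence $e_j(u^\eps)_t+f_j(u^\eps)_x$ is also bounded in $W^{-1,4}_\loc$, and by interpolation it is precompact in $H^{-1}_\loc$. Let $\nu=\nu_{t,x}$ be a Young measure of $u^\eps$. The div-curl lemma gives, for almost every $(t,x)$,
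\begin{equation}\label{eq:tartar}
\iint\Lambda(\alpha,\beta)\,d\nu(\alpha)\,d\nu(\beta)=0,\qquad \Lambda=[e_1][f_2]-[e_2][f_1],
\end{equation}
where $[f]=f(\alpha)-f(\beta)$. Since $f_j'(r)=3r^2e_j'(r)$, we have
\[
\Lambda(\alpha,\beta)=\frac32\int_{|\beta|}^{|\alpha|}\!\!\int_{|\beta|}^{|\alpha|}\big(e_1'(r)e_2'(s)-e_1'(s)e_2'(r)\big)(s^2-r^2)\,dr\,ds .
\]
On $(0,\infty)$,
\[
e_j'(r)=\frac{(2j+1)\,r}{\eta_j\eta_{j+1}(\eta_j+\eta_{j+1})}>0,\qquad
\frac{e_2'}{e_1'}=\frac53\cdot\frac{\eta_1}{\eta_3}\cdot\frac{1+\eta_1/\eta_2}{1+\eta_3/\eta_2}.
\]
The last ratio is strictly increasing, because $\eta_i/\eta_j$ is strictly increasing for $i<j$. Hence $\Lambda\ge0$, with equality only if $|\alpha|=|\beta|$. By \eqref{eq:tartar}, $\nu_{t,x}$ is supported in a set $\{\pm\bar\rho(t,x)\}$ with $\bar\rho\ge0$. Thus $|u^\eps|\to\bar\rho$ locally in measure, and in $L^p_\loc$ for $p<4$.

\textbf{Step 2:} The bounds on $\bar\rho$ and $\bar u$ follow from Lemma \ref{lem:apriori} and lower semicontinuity. As $(u^\eps)^2\to\bar\rho^{\,2}$ in $L^{4/3}_\loc$ and $u^\eps\rightharpoonup\bar u$ in $L^4_\loc$, we can pass to the limit in \eqref{eq:potential}. This gives the first relation in \eqref{eq:limitineq}. The second follows from \eqref{eq:identity} and Lemma \ref{lem:errors}, since $\eta_k$ and $q_k$ are even. Letting $k\to0$ gives the third. Finally, for almost every $t$,
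\[
\|\bar\rho(t)-|u_0|\|_{L^2}^2\le2\|u_0\|_{L^2}^2-2\int_\R\bar u(t)\,u_0\,dx,
\]
and the right-hand side tends to zero as $t\to0$ by Lemma \ref{lem:potential}.
\end{proof}

\subsection{Absence of cancellation}\label{sec:cancel}

It is still possible at this stage that $|\bar u|<\bar\rho$, or that the last inequality in \eqref{eq:limitineq} is strict. We exclude both by means of a second exact identity.

\begin{lemma}\label{lem:exp}
The function $E=\exp\big((U^\eps+\kappa x-\kappa^3t)/\ell\big)$ satisfies
\begin{equation}\label{eq:exp}
E_t+(wE)_x=0,\qquad w=(u^\eps)^2-\kappa u^\eps+\kappa^2-2Du^\eps .
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u^\eps$. By \eqref{eq:param} and \eqref{eq:potential},
\[
\ell E_t=-\big(u^3+\kappa^3-3\kappa Du-2D^2u\big)E .
\]
On the other hand, $D(wE)=\big((u+\kappa)w+Dw\big)E$, where
\[
(u+\kappa)w=u^3+\kappa^3-2(u+\kappa)Du,\qquad Dw=(2u-\kappa)Du-2D^2u .
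\]
Adding these expressions gives $\ell E_t+D(wE)=0$.
\end{proof}

As $\ell\to0$, the density $E$ concentrates at the maxima of the potential. Its conservation then becomes a maximum principle which runs \emph{backward} in time.

\begin{lemma}\label{lem:max}
Let $t\in(0,T]$ and $K=[0,t]\times[-r,r]$. Let $\Gamma\subset\partial K$ be the arc formed by the side $\{t\}\times[-r,r]$ and the two sides $[0,t]\times\{\pm r\}$. Then, for every $c\in\R$, each connected component of $K\cap\{U>c\}$ and of $K\cap\{U<c\}$ meets $\Gamma$.
\end{lemma}

\begin{proof}
Since $-u^\eps$ solves the same equation as $u^\eps$, it suffices to consider a component $O$ of $K\cap\{U>c\}$. Suppose that $O\cap\Gamma=\emptyset$. The set $O$ is relatively open in $K$, and $O\cap\{U\ge c'\}$ is compact for every $c'>c$. In particular, $M=\max_OU$ is attained at some point $(t_0,x_0)$.

Fix $\gamma\in(0,M-c)$. Choose a smooth function $\zeta\ge0$ on $K$, with compact support in $O$, which equals one near $O\cap\{U\ge M-\gamma\}$. Then $\zeta$ vanishes near $\Gamma$, and $U\le M-\gamma$ on the support of $\nabla\zeta$. By \eqref{eq:exp},
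\[
\int_{-r}^r(\zeta E)(t_0,x)\,dx=-\int_{t_0}^t\!\int_{-r}^rE\,(\zeta_t+w\zeta_x)\,dx\,ds .
\]
Because $\kappa\to0$, we have $\ell\log E\to U$ uniformly on $K$. By Lemma \ref{lem:apriori}, $w$ is bounded in $L^1(K)$. For small $\eps$, the right-hand side is therefore at most $Ce^{(M-3\gamma/4)/\ell}$. Restricting the integral to a fixed small neighbourhood of $x_0$ shows that the left-hand side is at least $C^{-1}e^{(M-\gamma/4)/\ell}$. This is impossible as $\ell\to0$.
\end{proof}

\begin{proposition}\label{prop:strong}
We have $|\bar u|=\bar\rho$ almost everywhere, and $\bar\rho_t+(\bar\rho^{\,3})_x=0$. Consequently, $u^\eps\to\bar u$ in $L^p_\loc$ for all $p<4$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We claim that, for every $t\in(0,T]$ and almost every $r>0$,
\begin{equation}\label{eq:tv}
\int_{-r}^r|u_0|\,dx\le\int_{-r}^r|\bar u(t)|\,dx+\int_0^t\big(\bar\rho^{\,3}(s,-r)+\bar\rho^{\,3}(s,r)\big)\,ds .
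\end{equation}
We use the topological argument familiar from the lap number of parabolic equations \cite{Matano}.

Let $-r<x_0<\dots<x_N<r$ be points at which the values $y_i=U_0(x_i)$ alternately rise and fall strictly. Let $0<2\gamma<\min_i|y_{i+1}-y_i|$. By Lemma \ref{lem:max}, we can join $(0,x_i)$ to a point $z_i\in\Gamma$ by a path in $K$. The path can be taken in $\{U>y_i-\gamma\}$ if $y_i$ is larger than its neighbours, and in $\{U<y_i+\gamma\}$ otherwise. Consecutive paths are disjoint. By the Jordan curve theorem, $z_i$ precedes $z_{i+1}$ when $\Gamma$ is traversed from $(0,-r)$ to $(0,r)$. The variation of $U$ along $\Gamma$ is thus at least $\sum_i|y_{i+1}-y_i|-2N\gamma$.

Letting $\gamma\to0$ and taking the supremum over the points $x_i$, we see that this variation is at least $\int_{-r}^r|u_0|\,dx$. For almost every $r$, the functions $U(\cdot,\pm r)$ are absolutely continuous with $|U_t|\le\bar\rho^{\,3}$, by \eqref{eq:limitineq}. This proves \eqref{eq:tv}.

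\textbf{Step 2:} For $L>0$, set
\[
\chi_L=\int_L^{L+1}1_{[-r,r]}\,dr,\qquad \omega_L=\int_0^T\!\!\int_{L<|x|<L+1}\bar\rho^{\,3}\,dx\,dt .
\]
Since $\bar\rho\in L^2((0,T)\times\R)$ and $\ul{\bar\rho}_4<\infty$, the Cauchy--Schwarz inequality gives $\omega_L\to0$ as $L\to\infty$. Averaging \eqref{eq:tv} over $r\in(L,L+1)$, we get
\[
\int\chi_L|u_0|\,dx\le\int\chi_L|\bar u(t)|\,dx+\omega_L .
\]
By Proposition \ref{prop:modulus}, $\mu=-\bar\rho_t-(\bar\rho^{\,3})_x$ is a nonnegative measure, and $\bar\rho$ has initial trace $|u_0|$. Hence, for almost every $t$,
\[
\int\chi_L\,\bar\rho(t)\,dx+\int_{(0,t)\times\R}\chi_L\,d\mu\le\int\chi_L|u_0|\,dx+\omega_L .
\]
Combining the last two inequalities yields
\[
\int\chi_L\big(\bar\rho(t)-|\bar u(t)|\big)\,dx+\int_{(0,t)\times\R}\chi_L\,d\mu\le2\omega_L .
\]
Both terms on the left are nonnegative and nondecreasing in $L$. Therefore $|\bar u|=\bar\rho$ and $\mu=0$. Now $u^\eps\rightharpoonup\bar u$ and $|u^\eps|\to|\bar u|$ in $L^2_\loc$, so $u^\eps\to\bar u$ in $L^2_\loc$. The $L^4$-bound extends this to all $p<4$.
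\end{proof}

\subsection{Identification of the limit}

By Proposition \ref{prop:strong}, there is a function $\bar R$ with $\bar R_x=\bar\rho$ and $\bar R_t=-\bar\rho^{\,3}$. The proof of Lemma \ref{lem:potential} shows that it has a uniformly continuous representative on $[0,T]\times\R$. After adding a constant, $\bar R(0,\cdot)=R_0$.

For bounded solutions and a strictly convex flux, a single entropy inequality characterizes the entropy solution \cite{Panov,DOW}. Since $\bar\rho$ is not known to be bounded, we adapt the argument of De Lellis, Otto and Westdickenberg \cite{DOW}.

\begin{proposition}\label{prop:hj}
The function $\bar R$ coincides with the function $R$ in \eqref{eq:hopflax}.
\end{proposition}

\begin{proof}
For a uniformly continuous datum, the equation $R_t+|R_x|^3=0$ has exactly one uniformly continuous viscosity solution on $[0,T]\times\R$, and solutions are ordered like their data \cite{CL,Ishii}. This solution is given by \eqref{eq:hopflax}: see \cite{Lions} for Lipschitz data, from which the general case follows by uniform approximation. It thus suffices to show that $\bar R$ is a viscosity solution.

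By Jensen's inequality, the mollifications of $\bar R$ are classical subsolutions. Hence $\bar R$ is a viscosity subsolution.

Suppose that it is not a supersolution. Then there is a smooth $\phi$ such that $\bar R-\phi$ has a strict local minimum, equal to zero, at a point $z_0\in(0,T)\times\R$, and
\[
\phi_x(z_0)=c,\qquad\phi_t(z_0)=-|c|^3-\gamma,\qquad\gamma>0 .
\]
Here $c\ge0$, as $\bar R$ is nondecreasing in $x$. For small $s>0$, let $\zeta=(s-\bar R+\phi)_+$ in a fixed small ball around $z_0$, and $\zeta=0$ elsewhere. The open set $\{\zeta>0\}$ shrinks to $z_0$ as $s\to0$. We denote averages over it by $\avg{\cdot}$. On this set, $\zeta_t=\bar\rho^{\,3}+\phi_t$ and $\zeta_x=\phi_x-\bar\rho$. Since $\nabla\zeta$ has integral zero,
\begin{equation}\label{eq:averages}
\avg{\bar\rho}\to c,\qquad\avg{\bar\rho^{\,3}}\to c^3+\gamma\qquad\text{as }s\to0 .
\end{equation}

Write $\eta=\eta_1$ and $q=q_1$. The functions $\eta(\bar\rho)$ and $\zeta_x$ belong to $L^4_\loc$, while $q(\bar\rho)$ and $\zeta_t$ belong to $L^{4/3}_\loc$. By mollification, $\zeta$ is therefore an admissible test function in the entropy inequality \eqref{eq:limitineq}. We obtain
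\[
\big\langle(\eta(\bar\rho)-\eta(c))(\bar\rho^{\,3}+\phi_t)+(q(\bar\rho)-q(c))(\phi_x-\bar\rho)\big\rangle\ge0 .
\]
As $\avg{\bar\rho^{\,3}}$ is bounded, replacing $\nabla\phi$ by $\nabla\phi(z_0)$ causes an error $o(1)$. Thus
\begin{equation}\label{eq:B}
\avg{B(\bar\rho)}+\gamma\avg{\eta(\bar\rho)-\eta(c)}\le o(1),
\end{equation}
where, for $r\ge0$,
\begin{align*}
B(r)&=(r-c)(q(r)-q(c))-(\eta(r)-\eta(c))(r^3-c^3)\\
&=\frac32\int_c^r\!\!\int_c^r(\eta'(\alpha)-\eta'(\beta))(\alpha^2-\beta^2)\,d\alpha\,d\beta .
\end{align*}
The second formula shows that $B(r)>0$ for $r\ne c$. The first shows that $B(r)/r^3\to\eta(c)-c>0$ as $r\to\infty$. Hence $|r^3-c^3|\le\gamma/2+CB(r)$ for all $r\ge0$.

By Jensen's inequality and \eqref{eq:averages}, the second term in \eqref{eq:B} is at least $-o(1)$. So $\avg{B(\bar\rho)}\to0$, and $\limsup\avg{\bar\rho^{\,3}}\le c^3+\gamma/2$. This contradicts \eqref{eq:averages}.
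\end{proof}

\begin{proposition}\label{prop:sign}
For every $t\in[0,T]$, we have $\bar u(t)=\rho(t)\,\sigma(R(t))$ almost everywhere on $\R$.
\end{proposition}

\begin{proof}
We know that $|U_x|=R_x$ almost everywhere. By continuity, $|U(t,x)-U(t,y)|\le|R(t,x)-R(t,y)|$ for all $t,x,y$. Thus $U(t,\cdot)=F^t\circ R(t,\cdot)$ for a Lipschitz function $F^t$, and $F^0=F_0$.

The minimizers in \eqref{eq:hopflax} lie within a bounded distance of $x$, and $R\le R_0$. So $R(t,x)$ tends to the endpoints of $I$ as $x\to\pm\infty$, uniformly in $t\in[0,T]$. In particular, if $h\in C_c^\infty(I)$, then $h(R)$ has compact support in $[0,T]\times\R$.

We have $\bar u_t+(\bar u^3)_x=0$, with $\bar u,R_x\in L^4_\loc$ and $\bar u^3,R_t\in L^{4/3}_\loc$. We may therefore test this equation with $h(R)$ times a smooth function of $t$. Since $\bar u^2=\rho^2$,
\[
\frac{d}{dt}\int_\R h(R)\,\bar u\,dx=\int_\R h'(R)\big(-\rho^3\bar u+\rho\,\bar u^3\big)\,dx=0 .
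\]
The integral on the left is continuous in $t$ by Lemma \ref{lem:potential}, so it is constant. By a change of variables, it equals $\int_Ih\,(F^t)'$. As $h$ is arbitrary, $(F^t)'=\sigma$. The chain rule now gives the claim.
\end{proof}

Since $T$ is arbitrary, Propositions \ref{prop:strong}, \ref{prop:hj} and \ref{prop:sign}, applied in case (A), prove Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We now assume \eqref{eq:prepared} as well. The implication $(3)\Rightarrow(2)$ is immediate. After some further estimates, we prove $(2)\Rightarrow(1)$ in Proposition \ref{prop:necessity} and $(1)\Rightarrow(3)$ in Proposition \ref{prop:uniform}.

\subsection{Estimates from the Hamiltonian}

Multiplying \eqref{eq:mkdvb} by $(u^\eps)^3-\delta u^\eps_{xx}$ and integrating gives
\begin{equation}\label{eq:ham}
\frac{d}{dt}\int_\R\Big(\frac14|u^\eps|^4+\frac\delta2|u_x^\eps|^2\Big)dx=-\eps\int_\R\big(3|u^\eps u_x^\eps|^2+\delta|u^\eps_{xx}|^2\big)\,dx .
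\end{equation}
Therefore,
\begin{equation}\label{eq:hambounds}
\sup_{t\ge0}\int_\R\big(|u^\eps|^4+\delta|u^\eps_x|^2\big)\,dx\le C,\qquad \eps\delta\,\|u^\eps_{xx}\|^2\le C .
\end{equation}
In particular, the flux in \eqref{eq:localenergy} is bounded in $L^1(\R)$. Testing that identity with a cut-off function at scale $L\ge1$, we find
\begin{equation}\label{eq:tight}
\sup_{0\le t\le T}\int_{|x|>2L}|u^\eps(t)|^2\,dx\le\int_{|x|>L}|u_0^\eps|^2\,dx+\frac{CT}{L}.
\end{equation}

\begin{lemma}\label{lem:cont}
Assume (A) or (B). Then $u^\eps\to u$ in $L^2((0,T)\times\R)$, and $u\in C([0,T];L^2(\R))$.
\end{lemma}

\begin{proof}
The first assertion follows from Section \ref{sec:main} and \eqref{eq:tight}. By Lemma \ref{lem:potential} and Proposition \ref{prop:sign}, $u$ is weakly continuous, and $u(t)$ is the weak limit of $u^\eps(t)$ for every $t$. It remains to check that $\|u(t)\|_{L^2}=\|\rho(t)\|_{L^2}$ is continuous.

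At $t=0$ this follows from weak continuity and the bound $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$. Let $t_j\to t>0$. Wherever $R(t,\cdot)$ is differentiable, the minimizer $y$ in \eqref{eq:hopflax} is unique, and $\rho=((x-y)/3t)^{1/2}$. Limits of minimizers are minimizers, so $\rho(t_j)\to\rho(t)$ almost everywhere. The functions $\rho(t_j)$ inherit the $L^4$-bound in \eqref{eq:hambounds} and the tail bound \eqref{eq:tight}. Hence they converge in $L^2(\R)$.
\end{proof}

\subsection{Strong compactness implies $\delta\ll\eps$}

We use a principle from two-dimensional incompressible flow: strong compactness, combined with the dissipation of a second, higher-order quantity, rules out anomalous dissipation of energy. It is due to Lanthaler, Mishra and Par\'es-Pulido \cite{LMP}, and was developed further in \cite{JLLN}. Here the Hamiltonian takes the place of the enstrophy.

\begin{proposition}\label{prop:necessity}
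Suppose that $\delta\ge c\,\eps$ for some $c>0$, and that $u^\eps$ converges in $L^2((0,T)\times\R)$. Then $\|u(T)\|_{L^2}=\|u_0\|_{L^2}$.
\end{proposition}

\begin{proof}
We are in case (B), so the limit is $u$. Let $\Pi_N$ be the Fourier projection in $x$ onto the frequencies $|\xi|>N$. By Plancherel's theorem and \eqref{eq:hambounds},
\[
\eps\|u_x^\eps\|^2\le\eps N^2\|u^\eps\|^2+\eps\|\Pi_Nu^\eps\|\,\|u_{xx}^\eps\|\le C\eps N^2+C\Big(\frac\eps\delta\Big)^{1/2}\|\Pi_Nu^\eps\| .
\]
Thus $\limsup_{\eps\to0}\eps\|u^\eps_x\|^2\le C\|\Pi_Nu\|$, and the right-hand side tends to zero as $N\to\infty$. Passing to the limit in \eqref{eq:energy}, we get $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for almost every $t<T$. By Lemma \ref{lem:cont}, this also holds at $t=T$.
\end{proof}

If (2) holds and (1) fails, then Proposition \ref{prop:necessity} applies to a subsequence, and contradicts the choice of $T$. Hence $(2)\Rightarrow(1)$.

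\subsection{Uniform convergence in time}

The last step follows the argument used in \cite[Section 3.4]{JLLN} for the Navier--Stokes equations.

\begin{proposition}\label{prop:uniform}
If $\delta/\eps\to0$, then $u^\eps\to u$ in $C([0,T];L^2(\R))$ for every $T>0$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:cont} on $[0,T+1]$. The nonincreasing functions $t\mapsto\|u^\eps(t)\|_{L^2}$ converge in $L^2(0,T+1)$, and also at $t=0$, to the continuous function $t\mapsto\|u(t)\|_{L^2}$. By monotonicity, they converge uniformly on $[0,T]$.

Let $t_\eps\to t$ in $[0,T]$. Then $\|u^\eps(t_\eps)\|_{L^2}\to\|u(t)\|_{L^2}$, and $u^\eps(t_\eps)\rightharpoonup u(t)$ by Lemma \ref{lem:potential}. Hence $u^\eps(t_\eps)\to u(t)$ strongly. Since $u$ is continuous and $[0,T]$ is compact, the convergence is uniform in time.
\end{proof}

This completes the proof of Theorem \ref{thm:sharp}.

\section{Conclusion}

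We have determined the vanishing diffusion-dispersion limit of the cubic conservation law when dispersion dominates the square of the viscosity. The scale $\delta\sim\eps^2$ is where the selected solution ceases to be classical, but strong convergence persists up to the much larger scale $\delta\sim\eps$. Between the two scales there is a single limit for every finite-energy datum, namely the Keyfitz--Kranzer solution.

Several questions remain. For $\delta\sim\eps$, Theorem \ref{thm:sharp} shows that strong compactness fails, and one expects the weak limit to be governed by damped Whitham equations. Both of our identities use the sign $\delta>0$, and we have no result for $\delta<0$. They also use the exact form of the flux. For a general concave-convex flux, it is natural to conjecture that the limit in the same range is the nonclassical solution whose undercompressive shocks dissipate no energy.

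\appendix
\section{The Riccati variables}\label{app}

\subsection{Existence and estimates}

Let $k,\ell>0$ and $D=\ell\partial_x$. If $a\ge k$ and $f$ are bounded and continuous on $\R$, then the equation $(D+a)y=f$ has exactly one bounded solution. By variation of constants, it satisfies
\begin{equation}\label{eq:kernel}
|(D+a)^{-1}f|\le \mathcal K*|f|,\qquad \mathcal K(x)=\ell^{-1}e^{-kx/\ell}\,1_{x>0},\qquad\int_\R \mathcal K\,dx=\frac1k .
\end{equation}

\begin{lemma}\label{lem:ode}
For $v\in H^\infty(\R)$, the equation $D\theta+k\sinh\theta=v$ has a unique bounded solution $\theta=\theta[v]$. It belongs to $H^\infty(\R)$, and it depends smoothly on any parameter on which $v$ depends smoothly in $H^\infty(\R)$. Moreover,
\begin{equation}\label{eq:odeL2}
k\|\theta[v]-\theta[v']\|_{L^2}\le\|v-v'\|_{L^2},\qquad k\|\theta_x\|_{L^2}\le\|v_x\|_{L^2}.
\end{equation}
If $\ell\le k/2$, then $S=k\sinh\theta$ satisfies, for every $x_0\in\R$,
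\begin{equation}\label{eq:odeL4}
\int_\R e^{-|x-x_0|}S^4\,dx\le16\int_\R e^{-|x-x_0|}v^4\,dx .
\end{equation}
The same statements hold with $-D$ in place of $D$.
\end{lemma}

\begin{proof}
The solution on $[-L,\infty)$ which vanishes at $-L$ satisfies $k|\sinh\theta|\le\|v\|_{L^\infty}$. Letting $L\to\infty$ along a subsequence gives a bounded solution on $\R$. The difference $y$ of two bounded solutions, with right-hand sides $v$ and $v'$, solves $(D+a)y=v-v'$ for some bounded continuous $a\ge k$. So \eqref{eq:kernel} gives uniqueness, the first bound in \eqref{eq:odeL2}, and the same bound in $L^\infty$.

Applying these bounds to difference quotients, we may differentiate in $x$ or in a parameter, and we obtain $(D+k\cosh\theta)\,\partial\theta=\partial v$. This gives the second bound in \eqref{eq:odeL2}. Higher regularity follows by induction.

To prove \eqref{eq:odeL4}, let $\chi=e^{-|x-x_0|}$ and $\Phi(\theta)=\int_0^\theta(k\sinh s)^3\,ds$. Then $0\le\Phi(\theta)\le|S|^3|\theta|\le S^4/k$. Multiplying the equation by $\chi S^3$ and integrating by parts gives
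\[
\int\chi S^4\,dx=\int\chi\,vS^3\,dx+\ell\int\chi'\,\Phi(\theta)\,dx\le\int\chi\,|v||S|^3\,dx+\frac12\int\chi S^4\,dx .
\]
We conclude by H\"older's inequality. The last assertion follows by the reflection $x\mapsto-x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:identity}}\label{app:identity}

Write $u=u^\eps$ and $z=D\theta=u-S$. Then $DS=Pz$, $DP=Sz$ and $P^2-S^2=k^2$. Equation \eqref{eq:mkdvb} reads
\begin{equation}\label{eq:scaled}
\ell u_t=2D^3u-D(u^3)+\eps Du_x .
\end{equation}

\textbf{Step 1: the equation for $\theta$.} We have
\begin{align*}
D^3S&=PD^2z+3Sz\,Dz+Pz^3,\\
D(u^3)&=D(z^3+3S^2z)+6Sz\,Dz+3Pz^3+3PS^2z .
\end{align*}
With $Z=2D^2z-z^3-3S^2z$, it follows that
\[
2D^3u-D(u^3)=(D+P)Z .
\]
The function $A=u_x-g$ satisfies $(D+P)A=Du_x$. Differentiating \eqref{eq:riccati} in time gives $(D+P)\theta_t=u_t$. As $D+P$ is injective on bounded functions, \eqref{eq:scaled} yields $\ell\theta_t=Z+\eps A$. Hence
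\begin{equation}\label{eq:Pt}
\ell P_t=SZ+\eps SA .
\end{equation}

\textbf{Step 2: the dispersive term.} We compute
\[
D(2S\,Dz-Pz^2)=2SD^2z-Sz^3,\qquad D\big((S^2-2k^2)P\big)=3S^3z .
\]
Using $Dz=Du-Pz$ and $u=S+z$, we obtain
\begin{equation}\label{eq:SZ}
SZ=-D\big((S^2-2k^2+z^2+2Sz)P-2S\,Du\big)=-DQ .
\end{equation}

\textbf{Step 3: the viscous term.} In terms of $m$ and $n$, the system \eqref{eq:riccati} becomes
\begin{equation}\label{eq:mn}
Dm=k\cosh m\,\sinh n,\qquad u+Dn=k\sinh m\,\cosh n .
\end{equation}
Since $m-\theta=n$, the function $b=\tanh m$ satisfies
\begin{equation}\label{eq:Db}
Db=\frac{Dm}{\cosh^2m}=\frac{k\sinh n}{\cosh m}=Pb-S .
\end{equation}
Therefore
\begin{equation}\label{eq:SA}
SA=b\,(D+P)A-D(bA)=b\,Du_x-D(bA)=D(bg)-u_x\,Db .
\end{equation}
Next, \eqref{eq:mn} and \eqref{eq:Db} give
\begin{align*}
Db\cdot D(u+Dn)&=k\,\frac{\cosh n}{\cosh m}\,(Dm)^2+k\,\frac{\sinh m\,\sinh n}{\cosh^2m}\,Dm\,Dn,\\
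Dn\cdot D^2b&=k\,\frac{\cosh n}{\cosh m}\,(Dn)^2-k\,\frac{\sinh m\,\sinh n}{\cosh^2m}\,Dm\,Dn .
\end{align*}
The left-hand sides add up to $Db\,Du+D(Db\,Dn)$, and the mixed terms on the right cancel. Dividing by $\ell^2$ and using \eqref{eq:Db}, we find
\begin{equation}\label{eq:bxux}
b_xu_x+\big((Pb-S)\,n_x\big)_x=k\,\frac{\cosh n}{\cosh m}\,(m_x^2+n_x^2).
\end{equation}
Inserting \eqref{eq:SZ} and \eqref{eq:SA} into \eqref{eq:Pt} gives $P_t+Q_x=\eps(bg)_x-\eps b_xu_x$. By \eqref{eq:bxux}, this is \eqref{eq:identity}. \qed

\begin{thebibliography}{99}

\bibitem{ABD} L. Ambrosio, F. Bouchut and C. De Lellis, \emph{Well-posedness for a class of hyperbolic systems of conservation laws in several space dimensions}, Comm. Partial Differential Equations 29 (2004), 1635--1651.

\bibitem{CEKS} G. Chen, N. Eun, M.-J. Kang and Y. Shen, \emph{Uniform stability of oscillatory shocks for KdV-Burgers equation}, arXiv:2602.22652.

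\bibitem{CL} M. G. Crandall and P.-L. Lions, \emph{Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg, \emph{Minimal entropy conditions for Burgers equation}, Quart. Appl. Math. 62 (2004), 687--700.

\bibitem{EHS} G. A. El, M. A. Hoefer and M. Shearer, \emph{Dispersive and diffusive-dispersive shock waves for nonconvex conservation laws}, SIAM Rev. 59 (2017), 3--61.

\bibitem{EHK} N. Eun, S. Han and J. Kim, \emph{Large-time behavior towards composite waves of degenerate shock and rarefaction wave for modified KdV-Burgers equation}, arXiv:2609.20591.

\bibitem{Freistuhler} H. Freist\"uhler, \emph{On the Cauchy problem for a class of hyperbolic systems of conservation laws}, J. Differential Equations 112 (1994), 170--178.

\bibitem{HL} B. T. Hayes and P. G. LeFloch, \emph{Non-classical shocks and kinetic relations: scalar conservation laws}, Arch. Rational Mech. Anal. 139 (1997), 1--56.

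\bibitem{Ishii} H. Ishii, \emph{Uniqueness of unbounded viscosity solution of Hamilton--Jacobi equations}, Indiana Univ. Math. J. 33 (1984), 721--748.

\bibitem{JMS} D. Jacobs, B. McKinney and M. Shearer, \emph{Travelling wave solutions of the modified Korteweg--de Vries--Burgers equation}, J. Differential Equations 116 (1995), 448--467.

\bibitem{JLLN} F. Jin, S. Lanthaler, M. C. Lopes Filho and H. J. Nussenzveig Lopes, \emph{Sharp conditions for energy balance in two-dimensional incompressible ideal flow with external force}, Nonlinearity 38 (2025); arXiv:2404.12572.

\bibitem{KK} B. L. Keyfitz and H. C. Kranzer, \emph{A system of non-strictly hyperbolic conservation laws arising in elasticity theory}, Arch. Rational Mech. Anal. 72 (1980), 219--241.

\bibitem{KVZ} R. Killip, M. Vi\c{s}an and X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

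\bibitem{KL} C. I. Kondo and P. G. LeFloch, \emph{Zero diffusion-dispersion limits for scalar conservation laws}, SIAM J. Math. Anal. 33 (2002), 1320--1329.

\bibitem{LMP} S. Lanthaler, S. Mishra and C. Par\'es-Pulido, \emph{On the conservation of energy in two-dimensional incompressible flows}, Nonlinearity 34 (2021), 1084--1135.

\bibitem{LL} P. D. Lax and C. D. Levermore, \emph{The small dispersion limit of the Korteweg--de Vries equation. I}, Comm. Pure Appl. Math. 36 (1983), 253--290.

\bibitem{LeFlochBook} P. G. LeFloch, \emph{Hyperbolic systems of conservation laws: the theory of classical and nonclassical shock waves}, Birkh\"auser, 2002.

\bibitem{LeFlochSurvey} P. G. LeFloch, \emph{Kinetic relations for undercompressive shock waves. Physical, mathematical, and numerical issues}, arXiv:1002.2950.

\bibitem{LN} P. G. LeFloch and R. Natalini, \emph{Conservation laws with vanishing nonlinear diffusion and dispersion}, Nonlinear Anal. 36 (1999), 213--230.

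\bibitem{Lions} P.-L. Lions, \emph{Generalized solutions of Hamilton--Jacobi equations}, Pitman, 1982.

\bibitem{Matano} H. Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 29 (1982), 401--441.

\bibitem{MGK} R. M. Miura, C. S. Gardner and M. D. Kruskal, \emph{Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion}, J. Math. Phys. 9 (1968), 1204--1209.

\bibitem{Murat} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{OPHF} N. J. Ossi, B. Prinari, T. P. Horikis and D. J. Frantzeskakis, \emph{Perturbation theory for kinks of the defocusing modified Korteweg-de Vries equation}, arXiv:2606.28250.

\bibitem{Panov} E. Yu. Panov, \emph{Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy}, Math. Notes 55 (1994), 517--525.

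\bibitem{PR} B. Perthame and L. Ryzhik, \emph{Moderate dispersion in conservation laws with convex fluxes}, Commun. Math. Sci. 5 (2007), 473--484.

\bibitem{Schonbek} M. E. Schonbek, \emph{Convergence of solutions to nonlinear dispersive equations}, Comm. Partial Differential Equations 7 (1982), 959--1000.

\bibitem{Tartar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in: Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
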